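# Exact auxiliary bosons in two-body density functional theory: existence of the pair potential and application to $^3$He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-body density of a fermionic eigenstate is the two-body density of the nondegenerate ground state of a Bose system with a pair potential. The result holds for any finite particle number, in inhomogeneous systems, and for spin-resolved densities with their Pauli holes. The main condition is that the zeros of the two-body density do not disconnect configuration space. The potential is in general a distribution, and no three-body term or nodal constraint is needed. In a periodic cell with a nondegenerate Pauli hole, we show that the potential is unique and obtain the kinetic-energy correction exactly. If the two-body density is also smooth, the Schrödinger equation holds almost everywhere with an ordinary pair function.

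---

The Kohn–Sham method [1] replaces a hard many-body problem by an easier one with the same density. Hetényi, Brualla and Fantoni (HBF) [2] carried this idea over to the theory whose basic variable is the two-body, or pair, density [3]. Their easier problem is a system of interacting bosons, which diffusion Monte Carlo [4] treats without a sign problem. They approximated the kinetic-energy correction with Jastrow factors, which produced a two-body and a three-body potential, and they postponed the question of representability. Related approximate Pauli potentials are used for the electron gas [5].

The modulus of the fermionic wavefunction has the right pair density, but the method needs more. It needs the *ground state of a Hamiltonian with a pair potential*. Garrigue proved that such a potential is unique within suitable $L^p+L^\infty$ classes, if it exists [6]. Existence theorems are known for classical particles at positive temperature [7], and for lattice and finite-dimensional quantum systems [8]. In the continuum, Sutter *et al.* solved the one-body problem on a one-dimensional torus by admitting distributional potentials [9], and there are results for time-dependent one-body densities [10]. In three dimensions the usual Kohn–Sham system can fail to exist for potentials in $L^{3/2}+L^\infty$ [11]. We know of no published existence theorem for a continuum ground state with a prescribed pair density.

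In this letter we prove such a theorem. The central observation is that fermionic nodes can be filled in without changing any pair density. It follows that the bosonic state of least kinetic energy is nodeless, and its potential can then be shown to be a sum of pair terms. We also obtain the exact correction term and apply the results to the periodic cell used for $^3$He.

Several tools are borrowed. Our variational inequality and exact correction are analogues of Csiszár's relations for entropy projections [12]. The Hamiltonian is defined by an energy form [13]. The regularity argument uses the idea of regularity by duality [14], and the splitting into pair terms is related to Hoeffding's decomposition [15]. Linear optimization with fixed pair marginals is studied in Ref. [16].

Let $\Omega$ be $\mathbb R^d$ or a flat torus, let $N\ge3$, and set $\hbar^2/2m=1$. Let $\psi\in H^1(\Omega^N)$ be normalized. To treat spin-summed densities, take $\psi$ to be the vector of all spin components. To treat spin-resolved densities, take one component with a fixed assignment of spins; the bosons then have two species. Write $X=(x_1,\dots,x_N)$ and

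$$
P_F=|\psi|^2,\qquad n_{ij}=M_{ij}P_F, \tag{1}
$$

where $M_{ij}$ integrates out all positions except $x_i,x_j$. We abbreviate these families by $n$ and $M$. Define

$$
U=\{P_F>0\},\qquad O_{ij}=\{n_{ij}>0\},\qquad
\mathcal D=\{X:(x_i,x_j)\in O_{ij}\text{ for all }i<j\}.
$$

The set $\mathcal D$ is determined by the pair densities alone. We assume the following.

- **(H1)** The functions $\psi$ and $n_{ij}$ are continuous, and $U$ is dense.
- **(H2)** The open set $\mathcal D$ is connected.

Under (H1), $O_{ij}$ is the projection of $U$, and $U\subset\mathcal D$.

Condition (H1) holds for every eigenfunction of a spin-independent Hamiltonian with bounded potentials or, for $d=3$, Coulomb potentials. Such eigenfunctions are continuous and satisfy $\sup_{B_1}|\psi|\le C\|\psi\|_{L^2(B_2)}$ on concentric balls, uniformly in the centre [17]. This makes $n_{ij}$ continuous by dominated convergence. They also cannot vanish on an open set [18]. Condition (H2) holds if the zero sets of the $n_{ij}$ have zero $(2d-1)$-dimensional Hausdorff measure. In particular, it holds when $d\ge2$ and the only zeros are at $x_i=x_j$.

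The bosonic kinetic-energy functional is

$$
T_B[n]=\inf_{Q\in\mathcal A}T(Q),\qquad T(Q)=\int|\nabla\sqrt Q|^2, \tag{2}
$$

where $\mathcal A=\{Q\ge0:\sqrt Q\in H^1,\ MQ=n\}$. Note that $P_F\in\mathcal A$, and that $T$ is convex and subadditive.

For an open set $O$, let $\mathcal V(O)$ be the real distributions $\operatorname{div}F+h$ with $F\in L^2_{\rm loc}$ and $h\in L^1_{\rm loc}$. Membership in $\mathcal V$ is a local property, by partitions of unity. Let $\mathcal X$ be the bounded $H^1$ functions with compact support in $\mathcal D$. An element of $\mathcal V(\mathcal D)$ acts on $\mathcal X$ by

$$
\langle \operatorname{div}F+h,\,G\rangle=\int(hG-F\cdot\nabla G). \tag{3}
$$

Mollification shows that this does not depend on the choice of $F$ and $h$.

Our first result is that, under (H1) and (H2), the auxiliary system exists.

- **(A1)** Problem (2) has a unique minimizer $P=\Psi^2$. The function $\Psi$ is positive almost everywhere in $\mathcal D$ and symmetric in identical particles, and $u=\ln\Psi\in H^1_{\rm loc}(\mathcal D)$.
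- **(A2)** There are potentials $w_{ij}\in\mathcal V(O_{ij})$, equal for pairs of the same type, such that on $\mathcal D$

$$
W:=\Delta u+|\nabla u|^2=\sum_{i<j}w_{ij}(x_i,x_j). \tag{4}
$$

- **(A3)** The form

$$
q(\phi)=\int|\nabla\phi|^2+\langle W,|\phi|^2\rangle,\qquad \phi\in C_c^\infty(\mathcal D), \tag{5}
$$

  is nonnegative and closable. It defines a self-adjoint operator $H_B=-\Delta+\sum w_{ij}$ on $L^2(\mathcal D)$ whose kernel is spanned by $\Psi$.

Thus $\Psi$ is the unique ground state of $H_B$, and its pair densities are exactly $n$. One-body terms and the ground-state energy are absorbed in the $w_{ij}$. The only boundary condition is imposed where a pair density vanishes.

We begin the proof by filling the nodes. We claim that *for every $X\in\mathcal D$ there is a continuous $Q_X\in\mathcal A$ with $Q_X(X)>0$.*

For each pair $p=\{i,j\}$, choose a configuration $A^p\in U$ with $A^p_i=x_i$ and $A^p_j=x_j$. Its other coordinates can be varied in an open set. Put

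$$
\Gamma_k=\{A^p_k:k\notin p\},\qquad \Gamma=\Gamma_1\times\dots\times\Gamma_N.
$$

Each point of $\Gamma$ is made of $N$ distinct free variables, and $U$ is open and dense. We can therefore arrange that $\Gamma\subset U$ and $x_k\notin\Gamma_k$ for all $k$.

For $i\ne k$, list the $N-2$ points $A^{\{i,j\}}_k$ with $j\ne i,k$ as $y_{ik}^1,\dots,y_{ik}^{N-2}$. Let $C^{i,m}$ be the configuration whose $i$th entry is $x_i$ and whose $k$th entry is $y_{ik}^m$. Writing $[Y]$ for the unit mass at $Y$, set

$$
\nu=[X]-\sum_p[A^p]+\sum_{i=1}^N\sum_{m=1}^{N-2}[C^{i,m}]. \tag{6}
$$

Consider the $(k,l)$ marginal of $\nu$. At $(x_k,x_l)$, the contributions of $X$ and $A^{\{k,l\}}$ cancel. On $\{x_k\}\times\Gamma_l$, those of the $A^{\{k,j\}}$ cancel those of the $C^{k,m}$. The same holds with $k$ and $l$ exchanged. The marginal is therefore supported in $\Gamma_k\times\Gamma_l$.

Let $\nu'$ be the image of $\nu$ under the map that replaces each $x_k$ by a fixed point of $\Gamma_k$. This measure is supported in $\Gamma$ and has the same pair marginals as $\nu$. Hence $\mu=\nu-\nu'$ has zero pair marginals and unit mass at $X$, and all its negative masses lie in $U$.

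Take a smooth $\eta$ with small support and $\eta(0)\neq0$. For small $\epsilon>0$,

$$
Q_X:=P_F+\epsilon\,\mu*\eta^2\ \ge\ \tfrac12P_F+\epsilon\,\eta^2(\cdot-X).
$$

Convolution preserves vanishing marginals, so $MQ_X=n$. The subtracted terms are smooth and supported where $P_F$ is bounded below, and the added terms are squares of smooth functions. Hence $T(Q_X)<\infty$, and the claim follows.

We can now prove (A1). The square roots of a minimizing sequence are bounded in $H^1$, and the fixed marginals prevent loss of mass at infinity. A subsequence converges in $L^2$, so a minimizer $P=\Psi^2$ exists.

For $Q=b^2$ with $0\le b\in H^1$, and $P_t=(1-t)P+tQ$, Lagrange's identity gives

$$
T(P_t)=(1-t)T(P)+tT(Q)-t(1-t)\int_{P_t>0}\frac{|\Psi\nabla b-b\nabla\Psi|^2}{P_t}. \tag{7}
$$

If $Q\in\mathcal A$, then $T(P_t)\ge T(P)$. Dividing by $t$ and applying Fatou's lemma as $t\to0$, we get

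$$
\int_{\Psi>0}\Big|\nabla b-b\frac{\nabla\Psi}{\Psi}\Big|^2\le T(Q)-T(P),
\qquad\text{hence}\qquad
\int_{\Psi>0}Q\,\frac{|\nabla\Psi|^2}{\Psi^2}\le4T(Q). \tag{8}
$$

Take $Q=Q_X$. On a small ball around $X$, the gradients of $\ln(\Psi+\epsilon)$ are then bounded in $L^2$, uniformly in $\epsilon$. If $\Psi$ is nonzero on a subset of positive measure, Poincaré's inequality bounds the functions themselves in $L^2$. So either $\Psi=0$ almost everywhere on the ball, or $\Psi>0$ almost everywhere and $\ln\Psi\in H^1$ there. The marginals force $P$ to be concentrated on $\mathcal D$, which is connected. The second alternative therefore holds on every such ball.

Write $D\phi=\nabla\phi-\phi\nabla u$. For $\phi\in L^2(\mathcal D)$,

$$
D\phi=0\text{ as a distribution}\quad\Longrightarrow\quad\phi=\text{const}\cdot\Psi. \tag{9}
$$

Indeed, such a $\phi$ lies in $W^{1,1}_{\rm loc}$. On almost every coordinate segment, $\phi e^{-u}$ is absolutely continuous with zero derivative. It is thus locally constant, and constant by (H2).

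By (8), any other minimizer $b^2$ satisfies $Db=0$, so the minimizer is unique. Uniqueness gives the permutation symmetry, and (A1) is proved.

Statement (A3) concerns only $W$, so we prove it next. Equation (3) gives $q(\phi)=\int|D\phi|^2$. Since $\nabla u\in L^2_{\rm loc}$, the adjoint of $D$ is defined on all smooth compactly supported vector fields. Thus $q$ is closable, and by (9) the kernel of its closure contains at most the multiples of $\Psi$. By mollification, the domain of the closure contains $\mathcal X$.

It remains to approximate $\Psi$. Let $\theta(s)$ be $0$ for $s\le1$, $1$ for $s\ge2$, and linear in between. Put

$$
\chi_\epsilon=\prod_{i<j}\theta(\sqrt{n_{ij}}/\epsilon),
$$

multiplied on $\mathbb R^d$ by $1-\theta(\epsilon|X|)$. The Cauchy–Schwarz inequality gives $\sqrt{n_{ij}}\in H^1$, and

$$
\int P|\nabla\chi_\epsilon|^2\le C\epsilon^2+C\sum_{i<j}\int_{\epsilon<\sqrt{n_{ij}}<2\epsilon}|\nabla\sqrt{n_{ij}}|^2\longrightarrow0.
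$$

The functions $\phi=\chi_\epsilon\min(\Psi,L)$ lie in $\mathcal X$ and satisfy

$$
|D\phi|\le\Psi|\nabla\chi_\epsilon|+|\nabla\Psi|\,1_{\{\Psi>L\}}.
$$

As $\epsilon\to0$ and $L\to\infty$, we have $\phi\to\Psi$ and $D\phi\to0$ in $L^2$. This proves (A3).

For (A2), we first show that $\langle W,G\rangle=0$ whenever $G\in C_c^\infty(\mathcal D)$ and $MG=0$. We cannot simply vary $P$ by $G$, because $P$ need not be bounded below.

Start instead with a finite sum $\mu=\sum_\alpha c_\alpha[X_\alpha]$ having zero pair marginals, and a test function $\eta$ with $X_\alpha+\operatorname{supp}\eta\subset\mathcal D$. Put $\theta_L(u)=\theta(u+L+2)$ and

$$
\zeta_L(Y)=\eta(Y)\prod_\alpha\theta_L\big(u(X_\alpha+Y)\big),\qquad G_L=\mu*\zeta_L. \tag{10}
$$

Then $G_L\in\mathcal X$, $MG_L=0$, and $G_L$ vanishes where $u\le-L-1$. Thus $P+tG_L\in\mathcal A$ for small $t$ of either sign, and

$$
0=\frac{d}{dt}T(P+tG_L)\Big|_{t=0}=\int\big(\nabla u\cdot\nabla G_L-|\nabla u|^2G_L\big)=-\langle W,G_L\rangle.
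$$

Because $u\in H^1_{\rm loc}$, we have $\zeta_L\to\eta$ in $H^1$ and boundedly almost everywhere. Hence $\langle W,\mu*\eta\rangle=0$.

For general $G$, divide $\Omega$ into small cells. Let $\mu$ place the integral of $G$ over each product of cells at the centre of that product. The pair marginals of $\mu$ vanish exactly. Refining the cells gives $\langle W,G*\eta\rangle=0$, and letting $\eta$ approach a point mass gives $\langle W,G\rangle=0$.

By linear algebra, there are now linear functionals $w_{ij}$ on $C_c^\infty(O_{ij})$ such that

$$
\langle W,G\rangle=\sum_{i<j}w_{ij}(M_{ij}G)\qquad\text{for all }G\in C_c^\infty(\mathcal D). \tag{11}
$$

We write $w_{ji}$ for $w_{ij}$ with its variables exchanged. These functionals need not be continuous, and we repair this by moving one-body terms between them. Call a functional *regular near a point* if it belongs to $\mathcal V$ on a neighbourhood of that point. A *bump* is a nonnegative test function of integral one.

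Fix $i$ and a point $x$ in the $i$th projection $O_i$ of $U$. Suppose that $\{x\}\times\prod_{k\ne i}\operatorname{supp}\beta_k\subset\mathcal D$ for some bumps $\beta_k$. Applying (11) to $f\otimes\bigotimes_k\beta_k$ shows that

$$
f\longmapsto\sum_{k\ne i}w_{ik}(f\otimes\beta_k)\quad\text{is regular near }x. \tag{12}
$$

Moreover, for any two bumps $\beta,\beta'$ supported in the slice $\{y:(x,y)\in O_{ik}\}$,

$$
f\longmapsto w_{ik}\big(f\otimes(\beta-\beta')\big)\quad\text{is regular near }x. \tag{13}
$$

To see this, call two points $y,y'$ of the slice *linked* if $(x,y,Z)$ and $(x,y',Z)$ both lie in $\mathcal D$ for some positions $Z$ of the remaining particles. Subtracting two instances of (12) proves (13) for small bumps at linked points.

For arbitrary $y,y'$, choose $Z,Z'$ with $(x,y,Z),(x,y',Z')\in\mathcal D$. The sets $O_{kl}$ are open and dense. Hence there are $y''$ near $y'$ and $Z''$ near $Z$ such that $(x,y,Z'')$, $(x,y'',Z'')$ and $(x,y'',Z')$ all lie in $\mathcal D$. So $y''$ is linked to both $y$ and $y'$. A partition of unity in the slice now gives (13).

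Choose a locally finite partition of unity $\chi_\alpha$ on $O_i$, and bumps $\beta_k^\alpha$ with $\operatorname{supp}\chi_\alpha\times\prod_k\operatorname{supp}\beta_k^\alpha\subset\mathcal D$. Define

$$
a_{ik}(f)=\sum_\alpha w_{ik}(\chi_\alpha f\otimes\beta_k^\alpha),\qquad a_i=\sum_{k\ne i}a_{ik}.
$$

By (12), $a_i$ is regular. By (13), so is $f\mapsto w_{ik}(f\otimes\beta)-a_{ik}(f)$. For a pair test function $g$ with marginals $g_i$ and $g_k$, replace $w_{ik}(g)$ by

$$
w_{ik}(g)-a_{ik}(g_i)-a_{ki}(g_k)+\frac{a_i(g_i)+a_k(g_k)}{N-1}.
$$

The added terms cancel in (11). After this replacement, each map $f\mapsto w_{ik}(f\otimes\beta)$ is regular.

Finally, complete any point of $O_{ij}$ to a point of $\mathcal D$. Let $\kappa=\bigotimes_{k\ne i,j}\beta_k$ be a product of small bumps at the added positions. For $g$ supported near the given point, (11) reads

$$
w_{ij}(g)=\langle W,g\otimes\kappa\rangle-\sum_{k\ne i,j}\big[w_{ik}(g_i\otimes\beta_k)+w_{jk}(g_j\otimes\beta_k)\big]-\text{const}\int g. \tag{14}
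$$

Every term on the right is regular, so $w_{ij}\in\mathcal V(O_{ij})$. Averaging over permutations of identical particles completes the proof of (A2).

We turn to the correction term $\Delta T=T_F[n]-T_B[n]$ of HBF, where $T_F[n]$ is the least fermionic kinetic energy at pair density $n$. From now on $\Omega$ is a torus with $d\ge2$, and $r$ is the distance between the two particles of a pair. We assume (H1) and the following condition, which implies (H2).

- **(H3)** The wavefunction $\psi$ is $C^1$. Each $n_{ij}$ is either positive everywhere or satisfies $cr^2\le n_{ij}\le Cr^2$ with $c>0$.

The second case is the nondegenerate Pauli hole of parallel spins, and we call such pairs *hole pairs*. Let $\mathcal V_n$ be the families of potentials $w_{ij}=\operatorname{div}F_{ij}+h_{ij}$ on $O_{ij}$ with

$$
\int n_{ij}\big(|F_{ij}|^2+|h_{ij}|\big)<\infty .
$$

They act on families $m$ with $|m_{ij}|\le Cn_{ij}$ and $\nabla m_{ij}/\sqrt{n_{ij}}\in L^2$ by

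$$
\langle w,m\rangle=\sum_{i<j}\int\big(h_{ij}m_{ij}-F_{ij}\cdot\nabla m_{ij}\big).
$$

This pairing is independent of the representation. To check this, cut off $m$ by $\theta(r/\epsilon)$ for hole pairs and use $\int_{r<2\epsilon}n_{ij}/\epsilon^2\to0$.

Let $\mathcal S$ be the set of scalar or vector functions $\phi\in H^1$ with $M|\phi|^2\le Cn$ for some $C$. It contains $\mathcal X$, $\Psi$ and $\psi$. Our second result is as follows.

- **(B1)** The family $w$ lies in $\mathcal V_n$, and for all $\phi\in\mathcal S$,

$$
\int|\nabla\phi|^2+\langle w,M|\phi|^2\rangle=\int|D\phi|^2. \tag{15}
$$

- **(B2)** If $\psi$ is a fermionic ground state for one- and two-body potentials, then

$$
\Delta T=\int\Psi^2\Big|\nabla\frac{\psi}{\Psi}\Big|^2. \tag{16}
$$

- **(B3)** Suppose that the energy defined by some $w'\in\mathcal V_n$ has a normalized minimizer in $\mathcal S$ with pair densities $n$. Then $\sum w'_{ij}=W+\text{const}$. Also, for $G\in C_c^\infty(\mathcal D)$ with $\int G=0$,

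$$
T_B[n+tMG]=T_B[n]-t\langle w,MG\rangle+o(t). \tag{17}
$$

- **(B4)** If the $n_{ij}$ are $C^4$, then $\Psi$ is locally $H^2$ away from coincident positions. There are measurable functions $v_{ij}$, finite almost everywhere, such that

$$
-\Delta\Psi+\sum_{i<j}v_{ij}(x_i,x_j)\Psi=0\quad\text{almost everywhere}. \tag{18}
$$

For (B1), membership in $\mathcal V_n$ needs proof only near the diagonal of a hole pair. Write $x_j=x_i+re$ with $|e|=1$. The quotient $\psi/r$ extends continuously to $r=0$. Since $n_{ij}\ge cr^2$, for every $(x_i,e)$ this extension is nonzero at some positions of the other particles. We may take those positions distinct from each other and from $x_i$.

Consequently, a neighbourhood of the diagonal is covered, apart from the diagonal itself, by finitely many conical sets $K$ with the following property. There are small balls $B_k$, at positive distance from each other and from both projections of $K$, such that $P_F\ge c'r^2$ on $K\times\prod B_k$. Inequality (8) with $Q=P_F$ gives

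$$
\int_{K\times\prod B_k}r^2|\nabla u|^2<\infty.
$$

Apply (14) on $K$ with bumps in the $B_k$. Its first term has the form $\operatorname{div}F+h$ with

$$
F=\int\kappa\,\nabla_{ij}u\,dY,\qquad h=\int\big(\kappa|\nabla u|^2-\nabla_Y\kappa\cdot\nabla_Yu\big)\,dY,
$$

where $Y$ denotes the other positions. The remaining terms of (14) involve only compact subsets of $O_{ik}$ and $O_{jk}$. Hence $w_{ij}$ has a representation on $K$ with $\int_Kr^2(|F|^2+|h|)<\infty$. Patch these representations with a partition of unity whose gradients are $O(1/r)$. This adds to $h$ terms of size $|F|/r$, which are integrable with weight $r^2$. Thus $w\in\mathcal V_n$.

To prove (15), we need a continuity property. Suppose $\phi_L\to\phi$ in $H^1$ and $M|\phi_L|^2\le Cn$. Let $\|\cdot\|'$ be the $L^2$ norm in the variables other than $x_i,x_j$. Then

$$
\frac{\big|\nabla M_{ij}(|\phi_L|^2-|\phi|^2)\big|}{\sqrt{n_{ij}}}
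\le2\sqrt C\,\|\nabla(\phi_L-\phi)\|'+2\frac{\|\phi_L-\phi\|'}{\sqrt{n_{ij}}}\,\|\nabla\phi\|'.
$$

The last quotient is bounded and tends to zero almost everywhere along subsequences. Dominated convergence gives $\langle w,M|\phi_L|^2\rangle\to\langle w,M|\phi|^2\rangle$.

Identity (15) holds on $\mathcal X$ by mollification. For $\phi\in\mathcal S$, take

$$
\phi_L=\phi\,\min(1,L/|\phi|)\prod_{\text{hole pairs}}\theta(Lr_{ij})\in\mathcal X.
$$

These functions converge to $\phi$ in $H^1$, because $L^2\int_{r<2/L}n_{ij}\to0$ for hole pairs. Applying (15) to their differences shows that $D\phi_L$ is Cauchy in $L^2$. Passing to the limit proves (B1).

Setting $\phi=\Psi$ in (15) gives $\langle w,n\rangle=-T_B[n]$. Setting $\phi=\psi$ then gives

$$
\int|\nabla\psi|^2-T_B[n]=\int|D\psi|^2.
$$

A ground state has the least kinetic energy among states with its pair densities, since these fix the potential energy. So $\int|\nabla\psi|^2=T_F[n]$, which proves (B2).

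For (B3), the function $\Psi$ has the same potential energy as the assumed minimizer and no larger kinetic energy. It is therefore also a minimizer for $w'$. Shift $w'$ so that the minimum is zero, and write $W'=\sum w'_{ij}$. For $G\in C_c^\infty(\mathcal D)$, vary $\Psi$ in the direction $G\theta_L(u)/\Psi\in\mathcal X$. Subtracting the first variations for $w$ and $w'$ gives $\langle W'-W,G\theta_L(u)\rangle=0$. Letting $L\to\infty$ gives $W'=W$.

The lower bound in (17) follows from (15). For the upper bound, let $Q\in\mathcal A$ be a finite average of the $Q_X$ that is positive on $\operatorname{supp}G$. For small fixed $c$ of either sign, put $Q'=Q+cG$. The density $(1-s)P+sQ'$ has marginals $n+scMG$. By (7), Fatou's lemma and (15), its kinetic energy is at most

$$
T(P)+s\Big[T(Q')-T(P)-\int|D\sqrt{Q'}|^2\Big]+o(s)=T(P)-sc\langle w,MG\rangle+o(s).
$$

This proves (B3).

For (B4), let $\Phi_t$ be the flow of a smooth vector field on $\Omega$, with Jacobian $J_t$. We move all particles by the same flow, which preserves the Pauli hole:

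$$
\Psi_t(X)=\Psi(\Phi_tx_1,\dots,\Phi_tx_N)\prod_i\sqrt{J_t(x_i)}.
$$

The pair densities of $\Psi_t$ are $n^t_{ij}(x,y)=n_{ij}(\Phi_tx,\Phi_ty)J_t(x)J_t(y)$, so $\Psi_t\in\mathcal S$. The function $\partial_t^2n^t_{ij}$ is bounded in $C^2$. For a hole pair it vanishes on the diagonal together with its gradient. Therefore $m=n^t+n^{-t}-2n$ satisfies $|m|\le Ct^2n$ and $|\nabla m|\le Ct^2\sqrt n$, which gives $\langle w,m\rangle=O(t^2)$.

A change of variables shows that $\int|\nabla\Psi_t|^2$ is smooth in $t$. Taking the second difference of (15), and using $D\Psi=0$, we find

$$
\int|D\Psi_t|^2+\int|D\Psi_{-t}|^2\le Ct^2.
$$

Fix a configuration with distinct positions. Choose the vector field constant near one of them and zero near the others. Locally, $\Psi_t$ is then a translate of $\Psi$ in any prescribed coordinate direction $e$ of $\Omega^N$. On a small box $B$ we obtain

$$
\int_B\Psi^2\,|\nabla u(X)-\nabla u(X-te)|^2\,dX\le Ct^2. \tag{19}
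$$

On almost every segment parallel to $e$, the function $u$ is continuous, so $\Psi$ lies between positive constants. By (19) and Fatou's lemma, $\nabla u$ is $H^1$ along almost every such segment, and $\int_B\Psi^2|\partial_e\nabla u|^2\le C$.

Put $p=\partial_eu$ and let $\chi\in C_c^\infty(B)$. Integration by parts on each segment gives

$$
\int\chi^4\Psi^2p^4=-\int\Psi^2\Big(\tfrac32\chi^4p^2\partial_ep+2\chi^3p^3\partial_e\chi\Big).
$$

Young's inequality bounds the left side by $C\int\Psi^2(|\partial_ep|^2+1)$. Integrating over the segments and summing over directions, we get $\Psi|\nabla u|^2\in L^2_{\rm loc}$. Thus $\partial_e\nabla\Psi=\Psi(\partial_e\nabla u+p\nabla u)$ is locally $L^2$ for every $e$, and $\Psi$ is locally $H^2$.

Now set $V=\Delta\Psi/\Psi$. For the functions $G_L$ of (10), supported away from coincident positions, integration by parts gives

$$
\int VG_L=\langle W,G_L\rangle=0.
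$$

Since $\eta$ and $L$ are arbitrary, $\sum_\alpha c_\alpha V(X_\alpha+Y)=0$ for almost every small $Y$.

Take $\mu$ to be a mixed finite difference in three distinct particles, which has zero pair marginals. By Fubini's theorem, all such third differences of $V$ vanish for almost every base point and increment. Expand $V(X)$ in mixed differences about a reference configuration. For almost every reference configuration, the terms involving three or more particles vanish for almost every $X$. The remaining terms give (18), and (B4) is proved.

The function $V$ represents the operator in the usual sense. If $\chi$ is smooth and supported away from coincident positions, the form (5) gives

$$
H_B(\chi\Psi)=-\Psi\Delta\chi-2\nabla\Psi\cdot\nabla\chi=(-\Delta+V)(\chi\Psi).
$$

We now apply these results to the periodic cell used by HBF for $^3$He. Their exchange potential is built from the ideal gas, for which $\psi=D^\uparrow D^\downarrow$ is a product of plane-wave determinants. The antiparallel pair density is constant, and the parallel ones are proportional to

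$$
N_\sigma^2-\Big|\sum_ke^{ik\cdot(x-y)}\Big|^2.
$$

Suppose that, for each spin, the differences of the occupied momenta generate the reciprocal lattice. This expression then vanishes only at $x=y$, where its Hessian is positive definite. Hence (H1) and (H3) hold, and all of (A1)–(B4) apply.

There is therefore an exact exchange potential $w^0$. By uniqueness and averaging over translations, it can be taken to depend only on $x-y$. With $T_0$ the total kinetic energy of the ideal gas and $n^0$ its pair densities,

$$
\Delta T[n^0]=T_0+\langle w^0,n^0\rangle. \tag{20}
$$

This has the form of the correction used by HBF, with $\Psi$ in place of their product of exchange factors. The pair densities now agree exactly, and the three-body potential is absent.

For closed shells, the same hypotheses hold under sufficiently weak smooth interactions, because the nondegenerate ground state varies continuously in $C^2$. For the bounded helium potential used by HBF, (H1) and the $C^1$ regularity are automatic. Existence then requires only (H2), and (B1)–(B3) require the bounds in (H3). We have not proved these conditions at the full helium coupling.

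We have shown that the auxiliary Bose system of two-body density functional theory exists under (H1) and (H2), with pair interactions alone. In a periodic cell satisfying (H3), its potential is unique, equals minus the derivative of $T_B$, and gives the exact correction (16). These results concern finite $N$. They do not provide an efficient way to evaluate $\Delta T$, so they do not solve the sign problem. Whether the potential is locally bounded for smooth data, and whether it has a thermodynamic limit, are questions left for future work.

---

[1] P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964); W. Kohn and L. J. Sham, Phys. Rev. **140**, A1133 (1965).

[2] B. Hetényi, L. Brualla and S. Fantoni, *Quantum Monte Carlo based on two-body density functional theory for fermionic many-body systems: application to $^3$He*, arXiv preprint (March 2005).

[3] P. Ziesche, Phys. Lett. A **195**, 213 (1994); M. Levy and P. Ziesche, J. Chem. Phys. **115**, 9110 (2001).

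[4] J. B. Anderson, J. Chem. Phys. **63**, 1499 (1975).

[5] A. Kallio and J. Piilo, Phys. Rev. Lett. **77**, 4237 (1996); B. Davoudi *et al.*, arXiv:cond-mat/0206456.

[6] L. Garrigue, *Hohenberg-Kohn theorems for interactions, spin and temperature*, arXiv:1906.03191.

[7] J. T. Chayes, L. Chayes and E. H. Lieb, Commun. Math. Phys. **93**, 57 (1984).

[8] J. T. Chayes, L. Chayes and M. B. Ruskai, J. Stat. Phys. **38**, 497 (1985); C.-C. Wang, J. Liebert, M. Penz and C. Schilling, arXiv:2606.06676.

[9] S. M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen and K. J. H. Giesbertz, arXiv:2312.07225.

[10] A. B. Lauritsen, M. Lewin and J. Oldenburg, arXiv:2609.08984.

[11] OpenAI, *A Coulomb ground-state density without Kohn-Sham ensemble representation*, preprint, github.com/openai/math (2026).

[12] I. Csiszár, Ann. Probab. **3**, 146 (1975).

[13] S. Albeverio, R. Høegh-Krohn and L. Streit, J. Math. Phys. **18**, 907 (1977).

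[14] F. Santambrogio, J. Math. Anal. Appl. **457**, 1649 (2018).

[15] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).

[16] N. A. Gladkov, A. V. Kolesnikov and A. P. Zimin, arXiv:2008.07926.

[17] B. Simon, Bull. Amer. Math. Soc. **7**, 447 (1982), Sec. C.1.

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.13.
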